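# A short proof of Cheng's CR rigidity theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** J.-H. Cheng proved two rigidity theorems for closed pseudohermitian 3-manifolds, one for CR automorphisms and one for spherical CR structures, using Bochner formulas for fourth-order operators. We give short proofs of both. The first needs one differentiation and one integration. The second follows from a one-variable differential inequality along straight lines in the Heisenberg group. This argument also replaces Cheng's hypotheses by the weaker condition $R>4|A_{11}|$, and shows that the manifold is a finite quotient of the standard sphere.

## 1. Results

Everything is smooth, and CR structures are strictly pseudoconvex. Let $(M,J,\theta)$ be a closed pseudohermitian 3-manifold with Reeb field $T$. We use Cheng's conventions. In a unitary coframe $(\theta,\theta^1,\theta^{\bar1})$, dual to $(T,Z_1,Z_{\bar1})$, the imaginary connection form $\omega$, the torsion $A_{11}$ and the Tanaka–Webster curvature $R$ are defined by
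$$
d\theta=i\theta^1\wedge\theta^{\bar1},\qquad
d\theta^1=\theta^1\wedge\omega+A_{\bar1\bar1}\,\theta\wedge\theta^{\bar1},\qquad
d\omega\equiv R\,\theta^1\wedge\theta^{\bar1}\pmod\theta. \tag{1}
$$
Indices after a comma denote covariant derivatives, and we omit the comma for functions. Put
$$
S=\sqrt3\,R_{0}-2\operatorname{Im}A_{11,\bar1\bar1}.
$$

A CR structure is *spherical* if it is locally equivalent to the standard one on $S^3$. Following Cheng, a spherical $J$ is *rigid* if, for every smooth family $J_\tau$ of spherical structures with $J_0=J$, there is a vector field $V$ with $\partial_\tau J_\tau|_{\tau=0}=\mathcal L_VJ$.

### Cheng's theorems

**Theorem A** ([Ch]). *Let $M$ be connected and $R<0$.*

*(a) If $S>0$, the identity component $\operatorname{Aut}_0(J)$ of the CR automorphism group is trivial.*

*(b) If $S=0$, then $\dim\operatorname{Aut}_0(J)\le1$.*

**Theorem B** ([Ch]). *Let $J$ be spherical. Suppose that $R>0$,*
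$$
P:=\tfrac38R^2-2R|A_{11,1}|^{2/3}-25|A_{11}|^2>0, \tag{B1}
$$
*and, with $\Delta_bR=-R_{1\bar1}-R_{\bar11}$,*
$$
\begin{aligned}
&P\Big\{\tfrac{83}{3456}R^2+\tfrac{55}{1152}\Delta_bR+\tfrac54|A_{11}|^2-\tfrac5{36}|A_{11,1}|^{4/3}+\tfrac{5i}9\big(A_{11,\bar1\bar1}-A_{\bar1\bar1,11}\big)\Big\}\\
&\qquad>\tfrac{15}8\Big(\tfrac18R-\tfrac23|A_{11,1}|^{2/3}\Big)\Big|\tfrac5{48}R_{\bar1}-2iA_{\bar1\bar1,1}\Big|^2.
\end{aligned}\tag{B2}
$$
*Then $J$ is rigid.*

Conditions (B1) and (B2) are (3.11) and (3.12) of [Ch].

### Previous work

I know of no earlier proofs of these theorems in full generality other than Cheng's. For Theorem A, he expands two fourth-order operators and compares their lower-order terms. For Theorem B, he fixes a gauge using Gray's theorem and the Cheng–Lee slice theorem [CL2]. He then computes the full linearization of the Cartan tensor and derives a Bochner formula. Finally, he estimates its indefinite terms and tests a $5\times5$ Hermitian form for positivity.

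Cheng also remarks on the special case where $A_{11}=0$ and $R$ is a positive constant. There Rumin's Myers theorem [Ru] makes $\pi_1(M)$ finite, which explains the rigidity. Our proof of Theorem B shows that this explanation holds in general.

There are several related later results, none of which we use. Cao, Chang and Chen [CCC] show that $R>|A_{11}|$ gives a Riemannian metric of positive scalar curvature. Chang, Kuo and Lin [CKL] obtain uniformization results from pinching together with further hypotheses, including conditions on the CR Paneitz operator and the $Q$-curvature. Case and Yang [CY] prove a contact sphere theorem for universally embeddable CR manifolds with nonnegative Yamabe constant and positive total $Q'$-curvature.

### What is new

We prove the following two statements.

**Theorem 1.** *Let $M$ be closed and connected, with $R<0$ and $S\ge0$. Then every infinitesimal CR automorphism is a constant multiple of $T$, and it is zero unless $A_{11}\equiv0$.*

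**Theorem 2.** *Let $(M,J)$ be closed, connected and spherical, and suppose that some contact form satisfies $R>4|A_{11}|$. Then:*

*(i) The universal cover of $M$ is CR equivalent to $S^3$. In particular, $\pi_1(M)$ is finite.*

*(ii) $J$ is rigid. Moreover, for every smooth family $J_\tau$ of spherical structures with $J_0=J$, there is an isotopy $\varphi_\tau$ with $\varphi_\tau^*J_\tau=J$.*

Theorem 1 implies Theorem A. The Lie algebra of $\operatorname{Aut}_0(J)$ consists of infinitesimal CR automorphisms, which gives (b). If $S>0$, then $A_{11}\not\equiv0$ by (3) below, which gives (a).

Theorem 2, applied to each component, implies Theorem B. Indeed, $R>0$ and (B1) give $R^2>\frac{200}3|A_{11}|^2$, so $R>4|A_{11}|$. Condition (B2) is not needed.

Theorem 1 can also be read off from Cheng's final integral formula, so only its short derivation is new. Theorem 2 is, to my knowledge, new both in statement and in proof. It has a weaker hypothesis and a stronger conclusion than Theorem B. Its proof uses no slice theorem, linearized Cartan tensor, Bochner formula or sub-Riemannian comparison theorem.

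From CR geometry we use only basic Tanaka–Webster calculus and the classical developing map. These facts are stated where they are needed.

## 2. Proof of Theorem 1

We use the standard commutation relations [L2, §2]
$$
f_{1\bar1}-f_{\bar11}=if_0,\qquad
f_{01}-f_{10}=A_{11}f_{\bar1},\qquad
f_{11\bar1}-f_{1\bar11}=if_{10}+Rf_1, \tag{2}
$$
and integration by parts with respect to $\theta\wedge d\theta$. The Bianchi identity $R_0=2\operatorname{Re}A_{11,\bar1\bar1}$ from the same source gives
$$
S=2\operatorname{Re}\big(i\lambda A_{11,\bar1\bar1}\big),\qquad \lambda:=1-i\sqrt3. \tag{3}
$$

Let $V=fT+vZ_1+\bar vZ_{\bar1}$ be an infinitesimal CR automorphism, with $f$ real. The $\theta^{\bar1}$-components of $\mathcal L_V\theta$ and $\mathcal L_V\theta^1$ vanish. By (1), these components are $f_{\bar1}+iv$ and $v_{,\bar1}+A_{\bar1\bar1}f$. This gives the familiar equations (cf. [CL1])
$$
v=if_{\bar1},\qquad f_{11}+iA_{11}f=0. \tag{4}
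$$

Put $g=f_{1\bar1}$, so that $\bar g=f_{\bar11}$ and $if_0=g-\bar g$. By (2),
$$
f_{11\bar1}=g_1+if_{10}+Rf_1=(2g-\bar g)_1-iA_{11}f_{\bar1}+Rf_1.
$$
By (4), we also have $f_{11\bar1}=-iA_{11,\bar1}f-iA_{11}f_{\bar1}$. Hence
$$
(2g-\bar g)_1+Rf_1+iA_{11,\bar1}f=0.
$$
Multiply by $-f_{\bar1}$ and integrate by parts, using $ff_{\bar1}=\frac12(f^2)_{\bar1}$:
$$
\int_M\Big(2|g|^2-\bar g^{\,2}-R|f_1|^2+\tfrac i2A_{11,\bar1\bar1}f^2\Big)=0.
$$
(Differentiating (4) and pairing with $f_{\bar1}$ is also done for CR Yamabe solitons in [CCC].) Now multiply by $\lambda$ and take real parts:
$$
\int_M\Big(\big[\,2|g|^2-\operatorname{Re}(\lambda\bar g^{\,2})\,\big]+(-R)|f_1|^2+\tfrac14Sf^2\Big)=0.
$$
Since $|\lambda|=2$, all three summands are nonnegative. As $R<0$, we get $f_1=0$. Then $f_{\bar1}=0$, and $f_0=0$ by (2), so $f$ is constant. Now (4) says that $V=fT$ and $fA_{11}=0$. ∎

**Remark.** By (3), $S$ is a divergence, so $\int_MS=0$. The hypothesis of Theorem A(a) is therefore never satisfied, which explains the lack of examples noted in [Ch]. Theorem 1 gives the conclusion of (a) under the hypothesis of (b) whenever $A_{11}\not\equiv0$.

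## 3. Proof of Theorem 2

### Standard facts

**The developing map** ([Ca], [CM], [BS]). *A spherical CR structure on a simply connected 3-manifold $\widetilde M$ is the pullback of the standard structure by a local diffeomorphism $\Phi:\widetilde M\to S^3$. For a smooth family of spherical structures, the maps $\Phi_\tau$ can be chosen to form a smooth family.*

We recall the reason for the second sentence. The Cartan connection of a spherical structure is flat, and $\Phi$ is obtained by integrating it along paths from a base point. The connection is given by universal formulas in a local coframe and finitely many of its derivatives. So the claim is just the smooth dependence of solutions of ordinary differential equations on parameters.

**The Heisenberg group.** By the Cayley transform, the complement of any point of $S^3$ is CR equivalent to $\mathbb H=\mathbb R^3$ with the structure
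$$
\theta_0=dt+x\,dy-y\,dx,\qquad X=\partial_x+y\partial_t,\qquad Y=\partial_y-x\partial_t,\qquad Z=\tfrac12(X-iY),
$$
where $Z$ spans $T^{1,0}$. The flows of $X$ and $Y$ move along straight lines:
$$
X^s(x,y,t)=(x+s,\,y,\,t+sy),\qquad Y^s(x,y,t)=(x,\,y+s,\,t-sx). \tag{5}
$$

**Change of contact form** ([L1, §5]). Put $D=Z\bar Z+\bar ZZ$. The form $\theta=e^{2w}\theta_0$ has
$$
A_{11}=e^{-2w}\big(2iZ^2w-4i(Zw)^2\big),\qquad R=-e^{-2w}\big(4Dw+8|Zw|^2\big).
$$
This can be checked directly in (1), with $z=x+iy$ and
$$
\theta^1=e^w\big(dz+2i(\bar Zw)\theta_0\big),\qquad
\omega=3(Zw)\,dz-3(\bar Zw)\,d\bar z+i\big(Dw+8|Zw|^2\big)\theta_0.
$$
In terms of $u=e^{-2w}$, so that $\theta=\theta_0/u$, the formulas become
$$
A_{11}=-iZ^2u,\qquad R=2Du-\frac{6|Zu|^2}{u}. \tag{6}
$$

### Proof of (i)

Let $\kappa=\min_M(R-4|A_{11}|)>0$. Lift $J$ and $\theta$ to the universal cover $\widetilde M$. The Riemannian metric $|\theta^1|^2+\theta^2$ on $\widetilde M$ is complete, because it is lifted from the compact manifold $M$.

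Let $\Phi:\widetilde M\to S^3$ be a developing map. Fix any $\xi\in S^3$, identify $S^3\setminus\{\xi\}$ with $\mathbb H$, and put $N=\Phi^{-1}(\mathbb H)$. Pull back $\theta_0,X,Y,Z$ to $N$ by $\Phi$, keeping their names. On $N$ we have $\theta=\theta_0/u$ for a function $u>0$, and (6) holds.

**Step 1. The vector fields $X$ and $Y$ are complete on $N$.**

Let $W$ be either $X=Z+\bar Z$ or $Y=i(Z-\bar Z)$. Then
$$
W^2u=Du\pm2\operatorname{Re}Z^2u,\qquad |Zu|^2\ge\tfrac14(Wu)^2.
$$
So (6) gives the key inequality
$$
W^2u\ \ge\ \frac R2+\frac{3|Zu|^2}u-2|A_{11}|\ \ge\ \frac\kappa2+\frac34\,\frac{(Wu)^2}u. \tag{7}
$$

Let $\gamma:(\alpha,\beta)\to N$ be a maximal integral curve of $W$. Along $\gamma$, put $p=u'/\sqrt u$. By (7),
$$
p'=\frac{u''-\frac12p^2}{\sqrt u}\ \ge\ \frac{2\kappa+p^2}{4\sqrt u}.
$$
The speed of $\gamma$ is $|\theta^1(W)|=1/\sqrt u$. Therefore
$$
\operatorname{length}(\gamma)=\int_\alpha^\beta\frac{ds}{\sqrt u}
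\ \le\ \int_\alpha^\beta\frac{4p'\,ds}{2\kappa+p^2}
\ \le\ \int_{-\infty}^{\infty}\frac{4\,dp}{2\kappa+p^2}<\infty.
$$

Suppose $\beta<\infty$. Since $\widetilde M$ is complete, $\gamma(s)$ converges to some $q\in\widetilde M$ as $s\to\beta$. The curve $\Phi\circ\gamma$ is one of the lines (5), so its limit $\Phi(q)$ lies in $\mathbb H$. Thus $q\in N$, and $\gamma$ extends past $\beta$, a contradiction. Hence $\beta=\infty$, and likewise $\alpha=-\infty$.

**Step 2. The map $\Phi$ is a covering.**

This step is an elementary instance of Palais's idea of integrating a Lie algebra action from complete generators [Pa]. For $\mathbf a=(a,b,c)\in\mathbb R^3$, consider the composition of flows
$$
G_{\mathbf a}=X^c\circ Y^b\circ X^1\circ Y^a.
$$
It defines a diffeomorphism of $\mathbb H$ and, by Step 1, a diffeomorphism of $N$. These satisfy $\Phi\circ G_{\mathbf a}=G_{\mathbf a}\circ\Phi$. By (5),
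$$
F(\mathbf a):=G_{\mathbf a}(0)=\big(1+c,\ a+b,\ a-b+c(a+b)\big).
$$
The map $F:\mathbb R^3\to\mathbb H$ is a diffeomorphism, since one can solve successively for $c$, $a+b$ and $a-b$.

Each $G_{\mathbf a}$ maps the discrete fibre $\Phi^{-1}(0)$ bijectively onto $\Phi^{-1}(F(\mathbf a))$. Hence
$$
\Psi:\mathbb R^3\times\Phi^{-1}(0)\to N,\qquad \Psi(\mathbf a,q)=G_{\mathbf a}(q),
$$
is a smooth bijection with $\Phi(\Psi(\mathbf a,q))=F(\mathbf a)$. This identity makes $\Psi$ a local diffeomorphism, and so a diffeomorphism. Thus $S^3\setminus\{\xi\}$ is evenly covered by $\Phi$.

Since $\xi$ was arbitrary, $\Phi$ is a covering. As $\widetilde M$ is connected and $S^3$ is simply connected, $\Phi$ is a CR diffeomorphism. In particular $\widetilde M$ is compact, so the deck group $\Gamma\cong\pi_1(M)$ is finite. ∎

### Proof of (ii)

We use the usual averaging over a finite group, followed by Moser's isotopy argument. The contact planes of $J_\tau$ may vary. To differentiate in $\tau$, we regard a CR structure as the section $T^{1,0}$ of the bundle of complex lines in $\mathbb C\otimes TM$.

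Lift $J_\tau$ to $\widetilde M$, and write $J_\tau=\Phi_\tau^*J_{S^3}$ with a smooth family of developing maps. Differentiating gives
$$
\partial_\tau J_\tau=\mathcal L_{U_\tau}J_\tau,\qquad U_\tau=(d\Phi_\tau)^{-1}(\partial_\tau\Phi_\tau).
$$
Every $\delta\in\Gamma$ preserves every $J_\tau$, so the first equation also holds with $\delta^*U_\tau$ in place of $U_\tau$. The Lie derivative is linear in the vector field, so it also holds for the average
$$
V_\tau=\frac1{|\Gamma|}\sum_{\delta\in\Gamma}\delta^*U_\tau.
$$
This field is $\Gamma$-invariant and descends to $M$. Thus $\partial_\tau J_\tau=\mathcal L_{V_\tau}J_\tau$ on $M$. At $\tau=0$, this says that $J$ is rigid.

Finally, let $\varphi_\tau$ be the flow of the time-dependent field $-V_\tau$ on the closed manifold $M$, with $\varphi_0=\mathrm{id}$. Then
$$
\partial_\tau(\varphi_\tau^*J_\tau)=\varphi_\tau^*\big(\partial_\tau J_\tau-\mathcal L_{V_\tau}J_\tau\big)=0,
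$$
so $\varphi_\tau^*J_\tau=J$ for all $\tau$. ∎
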